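\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\BF}{\mathbf{BF}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\res}{\mathrm{res}_{+/\mathrm{f}}}
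\newcommand{\Lp}{L_p^{\mathrm{Hida}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Tame universal norms and nearly ordinary families]{Tame universal norms and main conjectures for nearly ordinary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the divisibility of B\"uy\"ukboduk and Ochiai in the three-variable main conjecture for the Rankin--Selberg convolution of two Hida families. Over a suitable tamely ramified abelian extension of $\QQ$, the Selmer complex is represented by a matrix of indeterminates, to any prescribed precision. The kernel of such a matrix is spanned by its vector of maximal minors, and this gives the Euler system bound over an arbitrary complete local coefficient ring. Neither Kolyvagin systems nor a dimension reduction is needed.
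\end{abstract}

\maketitle

\section{Introduction and set up}

The purpose of this article is to simplify the proof of the main theorem of B\"uy\"ukboduk and Ochiai \cite[Theorem C]{BO}. That theorem bounds the Greenberg Selmer group of a product of two Hida families in terms of Hida's three-variable $p$-adic $L$-function. Our argument has two steps.

First, the Selmer complex that carries the Euler system is represented by an $s\times(s+1)$ matrix, and each auxiliary prime $\ell\equiv 1\bmod p$ deforms this matrix by one parameter. We choose $s(s+1)$ primes whose first-order deformations are linearly independent modulo the maximal ideal. The entries of the deformed matrix may then be taken as the parameters.

Secondly, the Euler factors at our primes are units, so the bottom class of the Euler system lifts to the kernel of the deformed matrix. It is therefore a multiple of the vector of maximal minors. This is the required bound, and we apply it to the Beilinson--Flach elements of Kings, Loeffler and Zerbes \cite{KLZ}.

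\subsection{The results of this article}\label{subsec:results}

The general statement is as follows. Its hypotheses are listed in \S\ref{subsec:setup} and its terms are defined in \S\ref{subsec:selmer}. We write $\Fitt$ for the initial Fitting ideal.

\begin{thma}
Let $\TT$ be a Galois representation over a complete Noetherian local ring $R$ as in \S\ref{subsec:setup}, satisfying {\rm (H.irr)}, {\rm (H.$\sigma$)}, {\rm (H.ur)} and {\rm (H.$p$)}. Then $H^1(\QQ_p,F^{-+}\TT)$ is free of rank one, and every tame universal norm $z$ satisfies
\[
\res(z)\in\Fitt_R(\XX_\Gr)\cdot H^1(\QQ_p,F^{-+}\TT),
\]
where $\XX_\Gr=H^1_{\mathcal{F}_\Gr^*}(\QQ,\TT^\vee(1))^\vee$ is the Pontryagin dual of the Greenberg Selmer group.
\end{thma}

For the application, let $f_1,f_2$ be non-CM newforms of weights at least $2$ and levels $N_1,N_2$, neither of which is a twist of a Galois conjugate of the other. Let $p\nmid N_1N_2$ be a prime and fix $\overline{\QQ}\hookrightarrow\overline{\QQ}_p$. Assume that both forms are ordinary, $p$-distinguished and residually absolutely irreducible; the last condition holds for all large $p$.

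Let $\Bf_i$ be the Hida family through $f_i$ and $\II_i$ its local domain of coefficients. Its Galois representation $(\rho_i,\TT_i)$ is free of rank two, and an arithmetic Frobenius $\Fr_\ell$ has trace $a_\ell(\Bf_i)$. Let $F^+\TT_i$ be the $G_{\QQ_p}$-stable direct summand of rank one with unramified quotient. Completed tensor products are taken over the ring of integers $\oo$ of a sufficiently large finite extension of $\QQ_p$. Let $\Lambda_\cyc$ be any local factor of $\oo[[\Gal(\QQ(\mu_{p^\infty})/\QQ)]]$ and $\Bj$ its tautological character. (In \cite{BO} it is the factor belonging to the cyclotomic $\ZZ_p$-extension.) Put
\begin{gather*}
R=\II_1\hot\II_2\hot\Lambda_\cyc,\qquad \TT=\TT_1\hot\TT_2\hot\Lambda_\cyc(\Bj^{-1}),\\
F^+\TT=F^+\TT_1\hot\TT_2\hot\Lambda_\cyc(\Bj^{-1}),\qquad
F^{++}\TT=F^+\TT+\TT_1\hot F^+\TT_2\hot\Lambda_\cyc(\Bj^{-1}),
\end{gather*}
and $F^{-+}\TT=F^{++}\TT/F^+\TT$, $F^{--}\TT=\TT/F^{++}\TT$. Our local hypothesis on the residual representation $\Tb$ is
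\begin{itemize}
\item[(H.$p$)] $H^0(\QQ_p,F^{--}\Tb)=H^0(\QQ_p,F^{-+}\Tb)=0$ and $H^2(\QQ_p,F^{+}\Tb)=H^2(\QQ_p,F^{++}\Tb)=0$.
\end{itemize}
It is part of the hypotheses of \cite[Corollary 5.21]{BO}. The first vanishing is the condition $\alpha_1\alpha_2\not\equiv1$ imposed there, the second follows from their (H.$0^-$), and the other two are their (H.$2^+$) and (H.$2^{++}$).

Let $\BF\in H^1(\QQ,\TT)$ be the Beilinson--Flach element with its smoothing factor removed (Proposition~\ref{prop:BF}). The modules $\Sel_+$ and $\XX_+$ below are attached to the local condition $F^{++}\TT$.

\begin{thmb}
There is a constant $p_0=p_0(f_1,f_2)$ with the following property. If $p>p_0$, {\rm (H.$p$)} holds and $R$ is a normal domain, then $\XX_\Gr$ and $\XX_+$ are torsion, $\Sel_+(\QQ,\TT)$ is torsion-free of rank one, and
\begin{align*}
\Char(\XX_\Gr)&\supset\Char\bigl(H^1(\QQ_p,F^{-+}\TT)/R\cdot\res(\BF)\bigr),\\
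\Char(\XX_+)&\supset\Char\bigl(\Sel_+(\QQ,\TT)/R\cdot\BF\bigr).
\end{align*}
\end{thmb}

Let $H\in\II_1$ be Hida's congruence divisor of $\Bf_1$. As in \cite{BO}, let $\II$ be a sufficiently large common finite extension of $\II_1$ and $\II_2$, and put $R'=\II\hot\II\hot\Lambda_\cyc$. Let $\Lp\in H^{-1}R'$ be Hida's $p$-adic $L$-function \cite{Hi}, normalized so that the specialization $\Bj=j$ corresponds to the value at $s=j+1$.

\begin{thmc}
If $p>p_0$ and {\rm (H.$p$)} holds, then
\[
H\cdot\Lp\in\Fitt_{R'}(\XX_\Gr\otimes_RR').
\]
In particular, $\Char_{R'}(\XX_\Gr\otimes_RR')\supset(H\cdot\Lp)$.
\end{thmc}

These statements contain Theorems B and C of \cite{BO}, whose detailed forms are Theorem 5.12 and Corollary 5.21 there. We do not need $R$ to be regular, nor the conditions (H.c) and (BI.1) of \cite{BO} on the central characters.

As in \cite{BO}, the results concern all sufficiently large $p$. Neither bound is explicit, and we do not claim that the two agree: ours also excludes the finitely many primes that occur in Lemma~\ref{lem:ur}. We do not reprove the general constructions of \cite{BO}, namely their Coleman maps and their abstract bound \cite[Theorem 3.6]{BO}, whose hypotheses differ from those of Theorem~A.

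\subsection{Related results}

The proof in \cite{BO} turns the Euler system into a Kolyvagin system and applies the theory of Mazur and Rubin \cite{MR} over discrete valuation rings. It then climbs to $R$ by induction on the dimension, using Ochiai's specialization method \cite{Oc} and a series of control theorems. It also needs a big image theorem for the pair of Hida families, to produce an element $\tau$ with $\TT/(\tau-1)\TT$ free of rank one. The one-variable divisibility of \cite[Theorem 11.6.4]{KLZ} also rests on Kolyvagin systems. More recently, Bullach and Burns \cite{BB} have related Euler systems to determinants of Selmer complexes over complete Gorenstein rings, by means of Kolyvagin and Stark systems. None of this machinery is used below.

The closest work in method is that of Xu \cite{Xu}. It develops an argument of Fan and Wan \cite{FW}, which originates in a manuscript of OpenAI \cite{Op}; we rely on Xu's account of these two sources. Xu uses norm relations with unit Euler factors, two-term models over the group ring of a cyclic tame extension, their maximal minors, and a choice of one auxiliary prime with sufficiently general Bockstein map. This gives the bound at the prime of the cyclotomic Iwasawa algebra generated by a uniformizer. At the other height-one primes \cite{Xu} appeals to Rubin's theorem, and general coefficient rings are left there for future work. Our Lemmas~\ref{lem:span} and~\ref{lem:bockstein} are versions over the finite residue field of the cochain and commutator computations of \cite[\S4]{Xu}, which are attributed there to \cite{Op,FW}. We claim no novelty for that technique, but we give full proofs. Earlier, Gras \cite{Gras} had observed that the real abelian main conjecture follows from norm relations at an inert auxiliary prime, provided the class group capitulates.

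What we add is the simultaneous use of $s(s+1)$ primes at the maximal ideal, which makes the matrix universal. No localization is then required, and the structure of $R$ plays no role. The approximation of power series rings by group rings of auxiliary primes is borrowed from Taylor and Wiles \cite{TW}. The Beilinson--Flach elements and their reciprocity law are taken from \cite{KLZ}. No result proved in \cite{BO} is used.

\subsection{General setup and hypotheses}\label{subsec:setup}

Let $p$ be odd and let $(R,\mm)$ be a complete Noetherian local ring with finite residue field $k$ of characteristic $p$. Let $\Sigma\ni p$ be a finite set of primes, and $G_\Sigma$ the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma\cup\{\infty\}$. We write $I_v\subset G_v$ for inertia and decomposition groups.

Let $\TT$ be a finite free $R$-module with a continuous action of $G_\Sigma$, and let $d_-$ be the rank of the $(-1)$-eigenspace of complex conjugation. We are given $G_p$-stable direct summands
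\[
F^+\TT\subset F^{++}\TT\subset\TT\qquad\text{of coranks $d_-$ and $d_--1$,}
\]
and we define $F^{-+}\TT$ and $F^{--}\TT$ as above. Put $\Tb=\TT/\mm\TT$ and $\Tb^*=\Hom_k(\Tb,k(1))$. Throughout Sections~\ref{sec:selmer} and~\ref{sec:bound} we assume (H.$p$) and the following.
\begin{itemize}
\item[(H.irr)] $\Tb$ is absolutely irreducible and is not isomorphic to $\Tb^*$.
\item[(H.$\sigma$)] Some $\sigma\in G_\Sigma$ acts trivially on $\mu_p$ and by a scalar $\neq1$ on $\Tb$.
\item[(H.ur)] For $v\in\Sigma\setminus\{p\}$, the module $\TT^{I_v}$ is a direct summand of $\TT$ with reduction $\Tb^{I_v}$.
\end{itemize}
For an $s\times(s+1)$ matrix $M$ with columns numbered $0,\dots,s$, let $\delta(M)$ be the vector whose $b$-th entry is $(-1)^b$ times the minor omitting column $b$. If $s=0$, then $\delta(M)=1$.

\section{Selmer structures and tame universal norms}\label{sec:selmer}

\subsection{Selmer groups over auxiliary fields}\label{subsec:selmer}

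\begin{define}\label{def:aux}
An \emph{auxiliary field} is a compositum $E=E_1\cdots E_r$ with $r\ge0$, where
\begin{enumerate}
\item $E_i\ne\QQ$ is a subfield of $\QQ(\mu_{\ell_i})$ of $p$-power degree, for distinct primes $\ell_i\notin\Sigma$;
\item $\Fr_{\ell_i}-1$ is invertible on $\Tb$;
\item every prime of $\Sigma$ splits completely in $E_i$.
\end{enumerate}
We put $\Sigma_E=\Sigma\cup\{\ell_1,\dots,\ell_r\}$.
\end{define}

\begin{rem}\label{rem:aux}
For $e\geq1$ let $K_e=\QQ(\mu_{p^e},\,v^{1/p^e}:v\in\Sigma)$. This is a $p$-extension of $\QQ(\mu_p)$, so some power $\sigma_e=\sigma^{p^a}$ fixes $K_e$. It still acts on $\Tb$ by a scalar $\ne1$. By the Chebotarev theorem, infinitely many primes $\ell$ have Frobenius $\sigma_e$ on $K_e(\Tb)$. For such $\ell$ we have $\ell\equiv1\bmod p^e$, and each $v\in\Sigma$ is a $p^e$-th power modulo $\ell$. Hence the subfield of $\QQ(\mu_\ell)$ of degree $p^e$ is auxiliary.
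\end{rem}

The Selmer structures $\mathcal{F}_+$ and $\mathcal{F}_\Gr$ are those of \cite{BO}. Both are unramified at $v\neq p$. At $p$ they are the images of $H^1(\QQ_p,F^{++}\TT)$ and $H^1(\QQ_p,F^+\TT)$ respectively. We write $\Sel_+(E,\TT)$ for the Selmer group of $\mathcal{F}_+$ over an auxiliary field $E$. With a star denoting the orthogonal local conditions, we put
\[
\XX_\bullet=H^1_{\mathcal{F}_\bullet^*}(\QQ,\TT^\vee(1))^\vee\quad(\bullet=+,\Gr),\qquad
V=H^1_{\mathcal{F}_+}(\QQ,\Tb),\qquad V'=H^1_{\mathcal{F}_+^*}(\QQ,\Tb^*).
\]
Here $\mathcal{F}_+$ is defined on $\Tb$ by the same recipe as on $\TT$. Let $s=\dim_kV'$. By (H.$p$), the group $H^1(\QQ_p,F^{++}\TT)$ injects into $H^1(\QQ_p,\TT)$, so there is a natural map
\[
\res:\Sel_+(\QQ,\TT)\longrightarrow H^1(\QQ_p,F^{-+}\TT).
\]

\begin{define}
A class $z\in\Sel_+(\QQ,\TT)$ is a \emph{tame universal norm} if it belongs to $\Cor_{E/\QQ}\Sel_+(E,\TT)$ for every auxiliary field $E$.
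\end{define}

\subsection{Selmer complexes}

Fix an auxiliary field $E$. Put $G=G_{\Sigma_E}$ and $A=R[\Gal(E/\QQ)]$, a complete local ring. For a finitely generated $A$-module $B$, let $G$ act diagonally on $\TT_B=\TT\otimes_RB$, the action on $B$ being the inverse of the tautological one. Define subcomplexes $U_v(B)$ of the continuous cochain complexes $C^\bullet(G_v,\TT_B)$ by
\[
U_v(B)=\begin{cases}
C^\bullet(G_p,F^{++}\TT\otimes B)&v=p,\\
C^\bullet(G_v/I_v,\TT^{I_v}\otimes B)&v\in\Sigma\setminus\{p\},\\
0&v=\ell_i.
\end{cases}
\]
The complex of cochains with compact support is
\[
C_c^j(B)=C^j(G,\TT_B)\oplus\bigoplus_{v\in\Sigma_E}C^{j-1}(G_v,\TT_B),\qquad d(a,(b_v))=\bigl(da,(a|_{G_v}-db_v)\bigr).
\]
The Selmer complex $C_+(B)$ of Nekov\'a\v{r} \cite{Ne} is the quotient in which each $b_v$ is taken modulo $U_v(B)$. Using $F^+\TT$ in place of $F^{++}\TT$ gives $C_\Gr(B)$. All these complexes are exact functors of $B$. Besides local duality and the Euler characteristic formulas, we use two standard facts.
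\begin{itemize}
\item[(a)] For each of $G$, $G_v$ and $G_v/I_v$, the cochains with values in a finite free $A$-module form a perfect complex, whose formation commutes with derived base change to quotient rings of $A$ \cite[Proposition 1.6.5]{FK}. The same then holds for $C_+(A)$.
\item[(b)] (Poitou--Tate duality, \cite[Chapter 5]{Ne}.) The cup product makes $H^j(C_c(B))$ the Pontryagin dual of $H^{3-j}(G,\TT_B^\vee(1))$. It is given by $(a,(b_v))\cup y=(a\cup y,(b_v\cup y))$, followed by a trace map that sends the class of $(0,(b_v))$ to $\sum_v\inv_v(b_v)$.
\end{itemize}

\begin{prop}\label{prop:complex}
\begin{enumerate}
\item For $B=A$, $R$, $k$, the group $H^1(C_+(B))$ equals $\Sel_+(E,\TT)$, $\Sel_+(\QQ,\TT)$, $V$ respectively. The augmentation $A\to R$ induces the corestriction.
\item The cup product gives $H^2(C_\bullet(R))\cong\XX_\bullet$ and $H^2(C_+(k))\cong\Hom_k(V',k)$.
\item We have $\dim_kV=s+1$. There is an $s\times(s+1)$ matrix $M$ with entries in the maximal ideal of $A$, and for the quotient rings $B$ of $A$ there are quasi-isomorphisms
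\[
\bigl[B^{s+1}\xrightarrow{\ M\ }B^s\bigr]\longrightarrow C_+(B),
\]
compatible with $A$-linear maps between such $B$. The source sits in degrees $1$ and $2$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\ell_i\equiv1\bmod p$ and $\Fr_{\ell_i}-1$ is invertible on $\Tb$, the group $G_{\ell_i}$ has no invariants in $\Tb$ or $\Tb^*$. By local duality and the Euler characteristic formula it has no cohomology in either, hence none in $\TT_B$ or $\TT_B^\vee(1)$. So passing from $\Sigma$ to $\Sigma_E$ changes none of the Selmer groups.

(1) Each $C^\bullet(G_v,\TT_B)/U_v(B)$ has trivial $H^0$. At $p$ this follows from $H^0(\QQ_p,F^{--}\Tb)=0$. At $v\in\Sigma\setminus\{p\}$ it follows from $\TT_B^{I_v}=\TT^{I_v}\otimes B$ and the injectivity of inflation on $H^1$. Thus $H^1(C_+(B))$ is the subgroup of $H^1(G,\TT_B)$ cut out by the local conditions $H^1(U_v(B))$. Now apply Shapiro's lemma.

(2) We have $H^j(U_v(B))=0$ for $j\ge2$, by (H.$p$) at $p$ and because $G_v/I_v\cong\widehat{\ZZ}$ elsewhere. Hence $H^2(C_+(B))$ is the cokernel of $\bigoplus_vH^1(U_v(B))\to H^2(C_c(B))$. By (b), its dual consists of the global classes orthogonal to every $H^1(U_v(B))$. The same argument applies to $C_\Gr$.

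(3) We have $H^0(C_+(k))\subset H^0(G,\Tb)=0$. For $j\geq3$ the group $H^j(C_+(k))$ is a quotient of $H^j(C_c(k))$, which vanishes by (b) since $H^0(G,\Tb^*)=0$. The Euler characteristic formulas give
\[
\dim V-s=d_--\dim F^{--}\Tb=1.
\]
By (a), there is a quasi-isomorphism $P\to C_+(A)$ from a bounded complex of finite free modules whose differentials vanish modulo the maximal ideal. The rank of $P^j$ is $\dim H^j(C_+(k))$, so $P$ has the stated shape. The induced maps $P\otimes_AB\to C_+(B)$ are quasi-isomorphisms by (a).
\end{proof}

\begin{lemma}\label{lem:greenberg}
Let $M_0$ be the image of $M$ under $A\to R$. The module $Q=H^1(\QQ_p,F^{-+}\TT)$ is free of rank one, and $\res:\ker M_0\to Q$ extends to a linear map $\lambda:R^{s+1}\to Q$ such that $C_\Gr(R)$ is represented by $(M_0,\lambda):R^{s+1}\to R^s\oplus Q$. Consequently
\[
\Fitt_R(\XX_\Gr)\cdot Q=R\cdot\lambda(\delta(M_0)).
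\]
\end{lemma}

\begin{proof}
By (H.$p$), the $G_p$-cohomology of $F^{-+}\Tb$ is concentrated in degree one, where it has dimension one. By (a), $Q$ is free of rank one and $C^\bullet(G_p,F^{-+}\TT)\simeq Q[-1]$. We obtain an exact triangle
\begin{equation}\label{eq:triangle}
C_\Gr(R)\longrightarrow C_+(R)\longrightarrow Q[-1].
\end{equation}
On the free model of $C_+(R)$, the second arrow is a map of complexes, that is, a linear map $\lambda$. This gives the description of $C_\Gr(R)$. So $\XX_\Gr$ is the cokernel of the square matrix $(M_0,\lambda)$, and we expand its determinant along the row $\lambda$.
\end{proof}

\section{Generic matrices and the Euler system bound}\label{sec:bound}

\subsection{Generalities}

We first recall the exactness of the Hilbert--Burch complex of a generic matrix.

\begin{lemma}\label{lem:generic}
Let $D$ be a commutative ring and $Y=(Y_{ab})$ an $s\times(s+1)$ matrix of indeterminates. The kernel of $Y$ on $D[Y_{ab}]^{s+1}$ is generated by $\delta(Y)=(\delta_0,\dots,\delta_s)$.
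\end{lemma}

\begin{proof}
We may assume $s\geq1$. Laplace expansion gives $Y\delta(Y)=0$. Order the monomials lexicographically, with $Y_{10}>Y_{11}>\dots>Y_{1s}>Y_{20}>\cdots$. The leading terms of $\delta_0$ and $\delta_s$ are $\prod_aY_{aa}$ and $\pm\prod_aY_{a,a-1}$. They are coprime and have unit coefficients.

If $Yw=0$, Cramer's rule gives $\delta_0w_b=\delta_bw_0$ for all $b$. By division, write $w_0=q\delta_0+q'$, where no monomial of $q'$ is divisible by $\prod_aY_{aa}$. Then $\delta_0$ divides $\delta_sq'$, and comparing leading terms shows that $q'=0$. Since $\delta_0$ is not a zero divisor, $w=q\,\delta(Y)$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $r=s(s+1)$ and $S=R[[X_1,\dots,X_r]]$, with maximal ideal $\mm_S$. Let $M$ be an $s\times(s+1)$ matrix with entries in $\mm_S$. Suppose that the coefficients of $X_1,\dots,X_r$ in $M$ reduce to a basis of the space of $s\times(s+1)$ matrices over $k$. If $w\in S^{s+1}$ and $Mw\equiv0\bmod\mm_S^{2m}$, then
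\[
w(0)\in R\cdot\delta(M(0))+\mm^mR^{s+1}.
\]
\end{prop}

\begin{proof}
The entries of $M$ form a basis of $\mm_S/(\mm_S^2+\mm S)$. So the map $R[[Y_{ab}]]\to S$ sending $Y$ to $M$ is surjective. It is a surjection between isomorphic Noetherian rings, hence an isomorphism, and we use it to identify $M$ with $Y$.

Let $J$ be the ideal generated by the $Y_{ab}$, so that $\mm_S^{2m}\subset\mm^mS+J^{m+1}$. Reduce $w$ modulo $\mm^m$ and split it into its homogeneous components in the $Y_{ab}$. The components of degree less than $m$ are killed by $Y$. Lemma~\ref{lem:generic} with $D=R/\mm^m$ therefore gives
\[
w\in S\cdot\delta(M)+(\mm^mS+J^m)S^{s+1}.
\]
Now set $X_1=\dots=X_r=0$. This maps $J$ into $\mm$.
\end{proof}

\subsection{The choice of auxiliary primes}

Represent the elements of $V$ and $V'$ by cocycles on $G_\Sigma$, chosen $k$-linearly. For $x\in V$ and $y\in V'$, the class of $x\cup y$ in $H^2(G_\Sigma,k(1))$ is locally trivial, because the local conditions are orthogonal. It is therefore zero: the Picard group of $\ZZ[1/\Sigma]$ is trivial, so $H^2(G_\Sigma,\mu_p)$ embeds in the Brauer group of $\QQ$. Choose continuous cochains $\psi=\psi_{x,y}$, bilinear in $x$ and $y$, with $d\psi=x\cup y$. Explicitly,
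\begin{equation}\label{eq:psi}
\psi(gg')=\psi(g)+g\psi(g')-\langle x(g),g\,y(g')\rangle .
\end{equation}
If $g\in G_\Sigma$ fixes $\mu_p$ and $g-1$ is invertible on $\Tb$, define a bilinear form $h_g:V\times V'\to k(1)$ by
\[
h_g(x,y)=\psi_{x,y}(g)-\bigl\langle(g-1)^{-1}x(g),\,y(g)\bigr\rangle .
\]
Fix $e\geq1$. Let $K_e$ and $\sigma_e$ be as in Remark~\ref{rem:aux}, and let $\GG\subset G_\Sigma$ be the subgroup fixing $K_e(\Tb)$.

\begin{lemma}\label{lem:span}
The forms $h_g$ with $g\in\GG\sigma_e$ span the space of all bilinear forms $V\times V'\to k(1)$.
\end{lemma}

\begin{proof}
Evaluation of cocycles defines a $G_\Sigma$-equivariant homomorphism
\[
\GG\longrightarrow W=\Hom_k(V,\Tb)\oplus\Hom_k(V',\Tb^*).
\]
We claim that its image spans $W$ over $k$. If not, since $W$ is semisimple, the image is killed by a nonzero $k[G_\Sigma]$-linear map from $W$ to $\Tb$ or to $\Tb^*$. By (H.irr) and Schur's lemma, this map is evaluation at a nonzero element of $V$ or of $V'$. That class vanishes on $\GG$, so it is inflated from $G_\Sigma/\GG$. But $\sigma_e$ is central in $G_\Sigma/\GG$ and acts on $\Tb$ and $\Tb^*$ by scalars $\neq1$. Hence $G_\Sigma/\GG$ has no cohomology in either module, and the claim follows.

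Let $g,g'\in\GG$ and $\gamma=gg'g^{-1}g'^{-1}$. Then $x(\gamma)=0$ and $y(\gamma)=0$. Applying \eqref{eq:psi} to $\gamma\sigma_e$ and to $gg'=\gamma g'g$ gives
\[
h_{\gamma\sigma_e}(x,y)-h_{\sigma_e}(x,y)=\psi(\gamma)=\langle x(g'),y(g)\rangle-\langle x(g),y(g')\rangle .
\]
The right side is $k$-bilinear in the images of $g$ and $g'$ in $W$. By the claim, the span of our forms therefore contains
\[
(x,y)\longmapsto\langle a'(x),b(y)\rangle-\langle a(x),b'(y)\rangle\qquad\text{for all }(a,b),(a',b')\in W.
\]
Taking $a=0$, and $a'$ and $b$ of rank one, we obtain every form of rank one.
\end{proof}

Let $E=E_1\cdots E_r$ be an auxiliary field. Choose a generator of each $\Gal(E_i/\QQ)$ and write it as $1+X_i\in A$. Let $\pi_i:A\to k[\epsilon]$, with $\epsilon^2=0$, be the $R$-algebra map that sends $X_i$ to $\epsilon$ and the other $X_j$ to $0$. The sequence $0\to k\xrightarrow{\epsilon}k[\epsilon]\to k\to0$ of $A$-modules has a connecting map
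\[
\beta_i:\ V=H^1(C_+(k))\longrightarrow H^2(C_+(k))=\Hom_k(V',k).
\]
This is a tame analogue, modulo $p$, of the height pairing of \cite[Chapter 11]{Ne}. By Proposition~\ref{prop:complex}(3),
\begin{equation}\label{eq:linear}
\pi_i(M)=\epsilon\cdot(\text{the matrix of }\beta_i),
\end{equation}
in bases that do not depend on $i$.

\begin{lemma}\label{lem:bockstein}
There is a $k$-linear isomorphism $\iota_i:k(1)\to k$ such that $\beta_i(x)(y)=\iota_i\bigl(h_{\Fr_{\ell_i}}(x,y)\bigr)$ for all $x\in V$ and $y\in V'$.
\end{lemma}

\begin{proof}
The group $G$ acts on $k[\epsilon]$ by $1+\epsilon\chi$, where $\chi:G\to\mathbb{F}_p$ cuts out the subfield of $E_i$ of degree $p$. So $\chi$ is ramified exactly at $\ell_i$, and it vanishes on $G_v$ for $v\in\Sigma$. On cochains with values in $\Tb\otimes k[\epsilon]$, the differential is $f\mapsto df+\epsilon\,\chi\cup f$.

Choose $a_v\in\Tb$ with $x|_{G_v}-da_v\in U_v^1(k)$. Then $(x,(a_v))$ represents $x$ in $C_+(k)$. Applying the differential to its constant lift shows that $\beta_i(x)$ is represented by
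\[
\bigl(\chi\cup x,\,(-\chi\cup a_v)\bigr).
\]
This is a cocycle already in $C_c(k)$, since $\chi=0$ on $G_v$ for $v\in\Sigma$, and $x=da_v$ on $G_v$ for $v=\ell_j$. Take its cup product with $y$, and add the coboundary $d(\chi\cup\psi,0)=(-\chi\cup x\cup y,(\chi\cup\psi))$. The global component cancels, and (b) gives
\[
\beta_i(x)(y)=\sum_{j=1}^r\inv_{\ell_j}(\chi\cup\xi_j),\qquad \xi_j=\psi|_{G_{\ell_j}}-a_{\ell_j}\cup y|_{G_{\ell_j}}.
\]
Each $\xi_j$ is a cocycle. It is unramified, because $\psi$ and $y$ come from $G_\Sigma$. Since $x(\Fr_{\ell_j})=(\Fr_{\ell_j}-1)a_{\ell_j}$, we have $\xi_j(\Fr_{\ell_j})=h_{\Fr_{\ell_j}}(x,y)$.

By local duality, $\chi$ annihilates the line $H^1_{\mathrm{ur}}(\QQ_{\ell_j},k(1))\cong k(1)$ if and only if $\chi$ is unramified at $\ell_j$. So the terms with $j\neq i$ vanish, and pairing with $\chi$ at $\ell_i$ is the required isomorphism $\iota_i$.
\end{proof}

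\subsection{The Euler system bound}

\begin{proof}[Proof of Theorem A]
Let $m\geq1$, and put $e=2m$ and $r=s(s+1)$. By Lemma~\ref{lem:span} there are $g_1,\dots,g_r\in\GG\sigma_e$ such that the $h_{g_i}$ are a basis of the bilinear forms on $V\times V'$. The cochains $x$, $y$, $\psi_{x,y}$ and the action on $K_e(\Tb)$ all factor through one finite quotient of $G_\Sigma$. By the Chebotarev theorem, we can choose distinct primes $\ell_i\notin\Sigma$, and places above them, such that $\Fr_{\ell_i}=g_i$ in this quotient. By Remark~\ref{rem:aux}, the subfields $E_i\subset\QQ(\mu_{\ell_i})$ of degree $p^e$ generate an auxiliary field $E$. Its group ring is
\[
A=S/\bigl((1+X_i)^{p^e}-1\bigr)_{1\le i\le r},\qquad S=R[[X_1,\dots,X_r]],
\]
and the relations lie in $\mm_S^{2m}$, because $(1+X)^{p^e}-1\in(p,X)^{e+1}$.

Lift the matrix $M$ of Proposition~\ref{prop:complex} to $S$. By \eqref{eq:linear} and Lemma~\ref{lem:bockstein}, it satisfies the hypothesis of Proposition~\ref{prop:approx}. Since $z$ is a corestriction from $\Sel_+(E,\TT)$, there is $w\in S^{s+1}$ with $Mw\equiv0\bmod\mm_S^{2m}$ and $w(0)=z$. Hence $z\in R\cdot\delta(M_0)+\mm^mR^{s+1}$. Applying the map $\lambda$ of Lemma~\ref{lem:greenberg} gives
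\[
\res(z)\in\bigl(\Fitt_R(\XX_\Gr)+\mm^m\bigr)\cdot H^1(\QQ_p,F^{-+}\TT).
\]
This statement no longer involves $E$. It holds for all $m$, and ideals of $R$ are closed.
\end{proof}

\section{Families of Rankin--Selberg convolutions}

We return to the notation of \S\ref{subsec:results}. Fix an integer $c>1$ prime to $6pN_1N_2$, and let $\Sigma$ be the set of primes dividing $6cpN_1N_2$. Here $d_-=2$, so $F^+\TT$ and $F^{++}\TT$ have the required coranks. Put $\nu=\det\rho_1\cdot\det\rho_2\cdot\Bj^{-2}$. We also regard $\nu$ as a character of $(\ZZ/N_1N_2\ZZ)^\times\times\ZZ_p^\times$.

\subsection{Verification of the hypotheses}

\begin{lemma}\label{lem:image}
For all sufficiently large $p$, the hypotheses {\rm (H.irr)} and {\rm (H.$\sigma$)} hold.
\end{lemma}

\begin{proof}
By Loeffler's theorem \cite[Theorem 3.2.2]{Lo} for the pair $f_1,f_2$, the image of $\overline{\rho}_1\times\overline{\rho}_2$ contains a conjugate of $\mathrm{SL}_2(\mathbb{F}_p)\times\mathrm{SL}_2(\mathbb{F}_p)$ for all large $p$. This group is perfect, so it lies in the image of the commutator subgroup $G'$ of $G_\Sigma$. Hence $\Tb$ is absolutely irreducible under $G'$, and an element of $G'$ mapping to $(-1,1)$ satisfies (H.$\sigma$).

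We have $\Tb^*\cong\Tb\otimes\omega\overline{\nu}^{-1}$, where $\omega$ is the cyclotomic character modulo $p$. An isomorphism $\Tb\to\Tb\otimes\omega\overline{\nu}^{-1}$ would commute with $G'$ and hence be a scalar, forcing $\overline{\nu}=\omega$. But $\nu$ is even and $\omega$ is odd.
\end{proof}

\begin{lemma}\label{lem:ur}
For all sufficiently large $p$, the hypothesis {\rm (H.ur)} holds.
\end{lemma}

\begin{proof}
Only the primes $v\mid N_1N_2$ matter, and we may assume $p\nmid v^2-1$. Write $I_v=I'\rtimes t^{\ZZ_p}$, where $I'$ has pro-order prime to $p$. Choose a Frobenius lift $\varphi$ with $\varphi t\varphi^{-1}=t^v$. We claim that, for large $p$, each $\rho_i(t)$ is either the identity or conjugate over $\II_i$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

The claim implies the lemma. Indeed, it shows that $t-1$ has free cokernel on $\TT$, so $\TT^{t=1}$ is a direct summand with reduction $\Tb^{t=1}$. Averaging over $I'$ is an idempotent that commutes with $t$, and it projects these two modules onto $\TT^{I_v}$ and $\Tb^{I_v}$.

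To prove the claim, note that the $v$-th power map permutes the eigenvalues of $\rho_i(t)$, so their orders divide $v^2-1$. They are residually trivial, hence equal to $1$. Thus $\rho_i(t)=1+\mathfrak{n}$ with $\mathfrak{n}^2=0$. Suppose that $\mathfrak{n}\neq0$. It suffices to show that $\mathfrak{n}$ is residually nonzero, for then $\TT_i$ has a basis of the form $(\mathfrak{n}b,b)$.

Conjugation by $\rho_i(\varphi)$ multiplies $\mathfrak{n}$ by $v$, so the eigenvalues of $\rho_i(\varphi)$ have ratio $v$. This remains true at the specialization $f_i$. By local-global compatibility \cite{Ca} and the temperedness of $f_i$ at $v$, the local component of $f_i$ is a twist of the Steinberg representation. So there is a Dirichlet twist $g$ of $f_i$, independent of $p$, whose level $N_g$ is exactly divisible by $v$ and on whose Galois representation $I_v$ acts unipotently.

If $\mathfrak{n}$ is residually zero, then $\overline{\rho}_g$ is unramified at $v$. For $p\geq5$, an irreducible mod $p$ representation arising from a newform of weight $\kappa\geq2$ and level prime to $p$ also arises from a newform of weight at most $\kappa$ whose level is its prime-to-$p$ conductor \cite{Ri,Ed,Di}. Hence $g$ is congruent, modulo a prime above $p$, to a newform of bounded weight and of level dividing $N_g/v$. There are finitely many such newforms. Each differs from $g$, so it is congruent to $g$ for only finitely many $p$.
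\end{proof}

We choose $p_0$ so that both lemmas apply to all $p>p_0$.

\subsection{Beilinson--Flach elements and the $p$-adic $L$-function}

For squarefree $n$ prime to $6pN_1N_2$, and $d>1$ prime to $6npN_1N_2$, Kings, Loeffler and Zerbes construct classes ${}_d\BF_n\in H^1(\QQ(\mu_n),\TT)$ \cite[Definition 8.1.1]{KLZ}. Let $[d]\in\Gal(\QQ(\mu_n)/\QQ)$ be the $d$-th power map, and put
\[
u_d=d^2\bigl(1-\nu(d)^{-1}[d]^2\bigr),\qquad u=c^2\bigl(1-\nu(c)^{-1}\bigr)\in R.
\]
As a power series in the cyclotomic variable, $u$ has a unit coefficient. So it is not a zero divisor in $R$ or in $R'$. We use the following results of \cite{KLZ}.
\begin{itemize}
\item[(BF1)] The corestriction of ${}_c\BF_{n\ell}$ to $\QQ(\mu_n)$ is ${}_c\BF_n$ times an element of the group ring that is congruent modulo $\ell-1$ to a unit multiple of $\det(1-[\ell]^{-1}\Fr_\ell\mid\TT)$ (Theorem 8.1.3 and Remark 8.1.4).
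\item[(BF2)] At each place above $p$, the class ${}_c\BF_n$ maps to zero in the cohomology of $F^{--}\TT$ (Proposition 8.1.7).
\item[(BF3)] We have $u_d\cdot{}_c\BF_n=u_c\cdot{}_d\BF_n$. This is inherited from the Rankin--Iwasawa classes (Proposition 5.2.3).
\item[(BF4)] There is an $R$-linear map $\mathrm{Col}:H^1(\QQ_p,F^{-+}\TT)\to R'$ that sends $\res({}_c\BF_1)$ to $u\cdot H\cdot\Lp$ (Theorem 10.2.2). Up to a unit, it is the regulator of Theorem 8.2.8 paired with $H\eta_{\Bf_1}\otimes\omega_{\Bf_2}$ (Proposition 10.1.1).
\end{itemize}
Since $\TT$ is a cyclotomic deformation, every class in $H^1(E,\TT)$, for any number field $E$, is unramified away from $p$ \cite[Appendix B.3]{Ru}.

\begin{prop}\label{prop:BF}
Suppose that $p>p_0$ and that {\rm (H.$p$)} holds. There is a unique class $\BF\in H^1(\QQ,\TT)$ with $u\cdot\BF={}_c\BF_1$, and it is a tame universal norm.
\end{prop}

\begin{proof}
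For an auxiliary field $E$ of conductor $n$, let $z_E$ be the corestriction of ${}_c\BF_n$ to $E$. It lies in $\Sel_+(E,\TT)$ by (BF2). Let $E'=EE_0$ be an auxiliary field with one more factor, of conductor $\ell$. The ring $R[\Gal(E/\QQ)]$ is local and $\det(1-\Fr_\ell\mid\Tb)\ne0$, so (BF1) gives
\begin{equation}\label{eq:norm}
\Cor_{E'/E}\,z_{E'}\in R[\Gal(E/\QQ)]^\times\cdot z_E .
\end{equation}
Thus ${}_c\BF_1=z_\QQ$ is a tame universal norm. If $\overline{\nu}\neq1$, we may choose $c$ so that $u$ is a unit, and nothing more is needed.

In general, let $\overline{z}_E$ be the image of $z_E$ in
\[
H^1(E,\TT/u\TT)=\varprojlim_jH^1\bigl(E,\TT/(u,\mm^j)\TT\bigr).
\]
The primes dividing $c$ split in $E$, so $u_c$ acts as $u$ over $E$, and (BF3) gives $u_d\overline{z}_E=0$. Let $d$ tend to $1$ in $(\ZZ/N_1N_2\ZZ)^\times\times\ZZ_p^\times$ within a fixed class modulo $n$. We find that $[d]^2$ fixes $\overline{z}_E$. As $\Gal(E/\QQ)$ has odd order, the whole group fixes $\overline{z}_E$.

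Apply this to $E'=EE_0$ with $[E_0:\QQ]=p^e$, as Remark~\ref{rem:aux} allows. Since $E'/\QQ$ is a $p$-extension and $H^0(\QQ,\Tb)=0$, we have $H^0(E',\Tb)=0$. So the invariant class $\overline{z}_{E'}$ is a restriction from $E$, and its corestriction is divisible by $p^e$. By \eqref{eq:norm}, the class $\overline{z}_E$ is divisible by every power of $p$, hence is zero. Therefore $z_E=uz_E'$ with $z'_E\in H^1(E,\TT)$.

Multiplication by $u$ is injective on $H^1(E,\TT)$ and on $H^1(\QQ_p,F^{--}\TT)$, because the corresponding residual $H^0$ vanish. So the classes $z_E'$ are unique, lie in $\Sel_+(E,\TT)$ and satisfy \eqref{eq:norm}. Take $\BF=z'_\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemmas~\ref{lem:image} and~\ref{lem:ur} and Proposition~\ref{prop:BF}, Theorem~A applies and gives
\begin{equation}\label{eq:final}
\res(\BF)\in\Fitt_R(\XX_\Gr)\cdot H^1(\QQ_p,F^{-+}\TT).
\end{equation}
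Apply $\mathrm{Col}$ and cancel $u$ in (BF4). We obtain
\[
H\cdot\Lp=\mathrm{Col}(\res(\BF))\in\Fitt_R(\XX_\Gr)R'=\Fitt_{R'}(\XX_\Gr\otimes_RR').
\]
The last assertion follows because the Fitting ideal is contained in the characteristic ideal.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first check, by the usual argument (also used in \cite{BO}), that $H\cdot\Lp\neq0$. Choose $p$-old specializations of weights $k_1,k_2$, with $k_1$ much larger than $k_2$, at which $H$ does not vanish. Choose an integer $j$ in the residue class modulo $p-1$ belonging to $\Lambda_\cyc$, with $(k_1+k_2)/2<j+1<k_1$. By Hida's interpolation formula \cite[\S2.7]{KLZ}, the value of $\Lp$ at this point is a nonzero multiple of the Rankin--Selberg $L$-value at $j+1$, times factors $1-p^j/\alpha$ and $1-\alpha/p^{j+1}$ with $|\alpha|=p^{(k_1+k_2-2)/2}$. These factors are nonzero. So is the $L$-value, since its Euler product converges absolutely.

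By the preceding proof, $\res(\BF)$ and $\Fitt_R(\XX_\Gr)$ are therefore nonzero. So $\XX_\Gr$ is torsion, and \eqref{eq:final} gives the first divisibility. The square matrix of Lemma~\ref{lem:greenberg} has nonzero determinant, hence is injective, and \eqref{eq:triangle} yields an exact sequence
\[
0\longrightarrow\Sel_+(\QQ,\TT)\xrightarrow{\ \res\ }H^1(\QQ_p,F^{-+}\TT)\longrightarrow\XX_\Gr\longrightarrow\XX_+\longrightarrow0 .
\]
Thus $\XX_+$ is torsion and $\Sel_+(\QQ,\TT)$ is torsion-free of rank one. Divide the first two terms by $R\cdot\BF$ and by its image. The second divisibility then follows from the first, since characteristic ideals are multiplicative in exact sequences.
\end{proof}

\end{document}
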